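\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Where the pair correlation and short interval formulas break down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The Strong Pair Correlation Conjecture and the conjectured second moments of
primes in short intervals each have two main terms. We show that the first main
terms can be wrong when $T$, or $X/h$, is any fixed multiple of $\log\log X$,
and that the second main terms can be wrong in a longer range. No linear
independence of the zeros is assumed for this.
\end{abstract}

\section{Introduction}
Under the Riemann Hypothesis, the non-trivial zeros of the zeta function are
$\frac12+i\gamma$ with $\gamma$ real. To study their spacings, Montgomery
\cite{M} introduced
$$F(X,T)=\sum_{0<\gamma,\gamma'\le T}X^{i(\gamma-\gamma')}w(\gamma-\gamma'),
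\qquad w(t)=\frac{4}{4+t^2}.$$
Goldston and Montgomery \cite{GM} related $F$ to the second moments
$$V(X,h)=\int_1^X\bigl(\psi(x+h)-\psi(x)-h\bigr)^2dx,$$
$$J(X,\delta)=\int_1^X\bigl(\psi(x+\delta x)-\psi(x)-\delta x\bigr)^2dx.$$
Montgomery and Soundararajan \cite{MS1} then predicted a second main term for
$V$. Chan \cite{C} carried it over to $J$ and $F$, and showed that the following
conjectures are essentially equivalent:

\smallskip
(a) $V(X,h)=hX\log\frac Xh+BhX+o(hX)$,

\smallskip
(b) $J(X,\delta)=\frac12\delta X^2\log\frac1\delta+\frac{B+1}2\delta X^2
+o(\delta X^2)$,

\smallskip
(c) $F(X,T)=M(T)+o(T)$, where
$M(T)=\frac T{2\pi}\log\frac T{2\pi}-\frac T{2\pi}$.

\smallskip
\noindent Here $B=-C_0-\log2\pi$ with $C_0$ Euler's constant, and each of $X/h$,
$1/\delta$, $T$ lies between $X^\epsilon$ and $X^{1-\epsilon}$. The equivalence
was refined by Languasco, Perelli and Zaccagnini \cite{LPZ} and extended to other
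$L$-functions by Bui, Keating and Smith \cite{BKS}.

The three formulas make sense as soon as $X/h$, $1/\delta$, $T$ tend to infinity,
and Montgomery and Soundararajan \cite{MS2} asked what happens when $h$ approaches
$X$. Write $\log_j$ for the $j$-fold logarithm, and let $T$ also stand for $X/h$
or $1/\delta$. In rough terms we prove the following, for every fixed $A\ge1$.
\begin{enumerate}
\item The first main terms do not give asymptotic formulas throughout the range
$T\ge A\log_2X$.
\item Formulas (a), (b), (c) do not hold throughout the range
$$T\ge A\,\frac{\log_2X\,(\log_3X)^2}{\log_4X}.$$
\item The bounds $V\ll hX\log^2(2X/h)$ and $J\ll\delta X^2\log^2(2/\delta)$,
proved by Saffari and Vaughan \cite{SV} under the Riemann Hypothesis, are
attained with $T\to\infty$.
\end{enumerate}
All three come from one estimate. Put
\begin{equation}\label{Phi}
L=\log T,\qquad
\Phi(T,k)=L\Bigl(k+\sqrt{\frac{Tk}{\log(TL^2/k)}}\,\Bigr).
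\end{equation}
For every large $T$, and every $k$ between a constant multiple of $L$ and $TL$,
we find $X$ with $\log_2X\asymp k$ and $F(X,T)-M(T)\gg\Phi(T,k)$. If the ordinates
are linearly independent, we also determine the order of the logarithm of the
frequency of the largest deviations.

These results fall short of what one would most like to know. They limit the
range in which (a), (b), (c) can hold, but say nothing about the conjectures in
their original range.

The closest earlier work is the disproof by Fiorilli and Martin \cite{FM} of
Hooley's conjecture on primes in progressions, for moduli up to a small multiple
of $\log\log x$. That threshold had been suggested by Fiorilli \cite{F}. They
apply Littlewood's method to only part of the zeros. We borrow this idea, and the
term $Lk$ in (\ref{Phi}), which gives 1 and 3, is the analogue of their result.
The second main terms need the square root term, which comes from biasing many
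zeros slightly. We use the positivity of moments in place of linear independence,
as de la Bret\`eche and Fiorilli \cite{BF} did. We combine it with a resonator
\cite{S} having non-negative coefficients, as in \cite{BS}, and with a count of
monomials like the one in Alon's rank bound \cite{A}.

Ordinates are listed with multiplicity, and $\gamma\ne\gamma'$ means that they are
different entries of the list. The constants $c_j$, $C_1$ are positive and
absolute. We shall use the classical estimates (see \cite[\S15]{D})
\begin{equation}\label{N}
N(t)=\sum_{0<\gamma\le t}1=M(t)+O(\log(t+2))\qquad(t>0),
\end{equation}
\begin{equation}\label{local}
\sum_\gamma\frac1{1+(t-\gamma)^2}\ll\log(|t|+2).
\end{equation}

\section{Preparation}
We say that $Y(u)=\sum_\xi y_\xi e^{i\xi u}$ is of \emph{positive type} if
$y_\xi=y_{-\xi}\ge0$ and $\sum y_\xi<\infty$. Such a function is real and even,
and $|Y(u)|\le Y(0)$. Sums and products of such functions are again of positive
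type. For $U>0$ let $\phi(u)=\max(0,1-|u|/U)$. Its Fourier transform is
non-negative, so
\begin{equation}\label{pos}
\int_{-\infty}^{\infty}Y(u)\phi(u)\,du\ge Uy_0\ge0.
\end{equation}

\begin{lemma}\label{res}
Suppose that $Z\not\equiv0$ and $Y-Z$ are of positive type. Let $r\ge1$ be an
integer, let $Q\ge1$, and suppose that $Z^r$ has at most $Q^{2r}$ distinct
frequencies. Put $z=Z(0)/Q$. Then, for every $U>0$,
$$\operatorname{meas}\Bigl\{u\in[0,U]:Y(u)\ge\frac z2\Bigr\}
\ge\frac{Uz}{8Q^{2r+2}Y(0)}.$$
\end{lemma}

Proof: Let $a_m=\int Z^m\phi$. Then $a_0=U$, and $a_m\ge0$ by (\ref{pos}). The
constant coefficient of $Z^{2r}$ is the sum of the squares of the coefficients of
$Z^r$. By Cauchy's inequality it is at least $Z(0)^{2r}/Q^{2r}=z^{2r}$. Hence, by
(\ref{pos}) and H\"older's inequality,
$$a_{2r}\ge Uz^{2r},\qquad
a_{2r+2}\ge a_{2r}(a_{2r}/U)^{1/r}\ge z^2a_{2r}.$$
The function $R=Z^{2r}(Z+z)^2$ is non-negative and of positive type. Applying
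(\ref{pos}) to $R(Y-Z)$, we get
$$\int RY\phi\ge\int RZ\phi\ge2za_{2r+2}+z^2a_{2r+1}.$$
On the other hand,
$$\int R\phi=a_{2r+2}+2za_{2r+1}+z^2a_{2r}\le2a_{2r+2}+2za_{2r+1}.$$
Therefore
$$\int R\Bigl(Y-\frac z2\Bigr)\phi\ge za_{2r+2}\ge Uz^{2r+3}.$$
The integrand is even and is at most $4Z(0)^{2r+2}Y(0)$. It is positive only where
$|u|\le U$ and $Y(u)\ge z/2$. The lemma follows.

\begin{lemma}\label{main}
There are constants $c_1$ and $C_1\ge80$ with the following property. Let $T$ be
large, and let $p(\gamma,\gamma')=p(\gamma',\gamma)\ge0$ satisfy
\begin{equation}\label{hyp}
\sum_{\gamma,\gamma'}p(\gamma,\gamma')\ll TL^2,\qquad
p(\gamma,\gamma')\ge\frac12\ \mbox{ if }\ 0<\gamma,\gamma'\le\frac T2,\
|\gamma-\gamma'|\le2.
\end{equation}
Put $Y(u)=\sum_{\gamma\ne\gamma'}p(\gamma,\gamma')e^{i(\gamma-\gamma')u}$. If
$C_1L\le k\le TL$, then for every $U>0$,
$$\operatorname{meas}\{u\in[0,U]:Y(u)\ge c_1\Phi(T,k)\}\ge2e^{-k/2}U.$$
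In particular, $Y(u)\ge c_1\Phi(T,k)$ for some $u\in[e^{k/2},e^k]$.
\end{lemma}

Proof: Let $n=[L/10]$. By (\ref{N}), the intervals $(2j,2j+2]$ with
$0\le j<[T/4]$ contain $(1+o(1))TL/(4\pi)$ ordinates in all. Those having fewer
than $n$ ordinates account for at most $TL/40$, and by (\ref{local}) each interval
has $O(L)$ ordinates. So at least $c_2T$ of the intervals have $n$ or more, where
$c_2\le1/4$. In each of these we select $n$ ordinates and call them a block.

Given $m$ of the blocks, set
$$Z(u)=\frac12\sum_{\text{these blocks}}\
\sum_{\gamma\ne\gamma'\text{ in the block}}e^{i(\gamma-\gamma')u}.$$
This has $D=mn(n-1)$ terms and $Z(0)=D/2$. By (\ref{hyp}), both $Z$ and $Y-Z$ are
of positive type. We apply Lemma \ref{res} in two ways, with
$C_1=\max(80,1/c_2)$.

First take all the blocks, so that $TL^2\ll D\le TL^2/6$. Let
$\lambda=\log(TL^2/k)$, which lies between $\log L$ and $2L$, and let
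$r=[k/(40\lambda)]$. Then $1\le r\le D$ and $r\ge k/(80\lambda)$. A frequency of
$Z^r$ is determined by a multiset of $r$ terms of $Z$, so there are at most
$$\binom{D+r}{r}\le\Bigl(\frac{e(D+r)}r\Bigr)^r\le\Bigl(\frac{6D}r\Bigr)^r$$
frequencies. We take $Q^2=6D/r$, and note that
$Q^2\le80\lambda e^\lambda\le e^{2\lambda}$. This gives
$$z=\sqrt{\frac{Dr}{24}}\gg L\sqrt{\frac{Tk}\lambda},\qquad
Q^{2r+2}\le e^{4r\lambda}\le e^{k/10}.$$

Next take only $m=[c_2k/L]$ blocks. This is possible since $1\le m\le c_2T$. Let
$r=mn$, so that $r\le k/40$. A frequency of $Z^r$ is a difference of two sums,
each of $r$ ordinates chosen with repetition from the $r$ available ones. So there
are at most $\binom{2r}r^2\le4^{2r}$ frequencies. We take $Q=4$ and obtain
$$z=\frac D8\gg kL,\qquad Q^{2r+2}\le4^{4r}\le e^{k/5}.$$

For one of the two choices, $z\ge2c_1\Phi(T,k)\ge1$. Also
$16Y(0)\le T^2\le e^{k/40}$. The measure in Lemma \ref{res} is then at least
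$2Ue^{-k/5-k/40}\ge2Ue^{-k/2}$. The last assertion follows on taking $U=e^k$.

\section{Failure of (c)}
The first theorem concerns only the ordinates of the zeros and needs no
hypothesis.

\begin{thm}\label{thmF}
Let $T$ be large and $C_1L\le k\le TL$. There is an $X$ with
$k/2\le\log_2X\le k$ such that
\begin{equation}\label{bigF}
F(X,T)\ge M(T)+c_3\Phi(T,k).
\end{equation}
For given $T$ and $k$, the set of all $X$ satisfying (\ref{bigF}) has lower
logarithmic density at least $e^{-k/2}$.
\end{thm}

Proof: Let $p(\gamma,\gamma')=w(\gamma-\gamma')$ for $0<\gamma,\gamma'\le T$, and
$p=0$ otherwise. Then (\ref{hyp}) holds, by (\ref{N}) and (\ref{local}), and
$$F(e^u,T)=N(T)+Y(u)=M(T)+Y(u)+O(L).$$
Since $\Phi(T,k)\gg L\sqrt T$, both statements follow from Lemma \ref{main}.

\medskip
Here are the main cases. In each, $T$ is any sufficiently large number and $X$ is
supplied by the theorem.

(i) Take $k=T/(10A)$. Then $T\ge10A\log_2X$ and
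$$F(X,T)\ge M(T)+\frac{c_3}{10A}T\log T,$$
so the first main term fails.

(ii) Take $k=\eta T(\log L)/L^2$ with $\eta=1/(11A)$. Then
$\log(TL^2/k)\le4\log L$, and so
$$F(X,T)\ge M(T)+\tfrac12c_3\sqrt\eta\,T.$$
Thus (c) fails. As $\log_3X\sim L$ and $\log_4X\sim\log L$, we have
$$\frac{\log_2X\,(\log_3X)^2}{\log_4X}\le(\eta+o(1))T.$$

(iii) Take $k=TL$. Then $F(X,T)\gg T\log^2T$, which is the order of the trivial
upper bound, and $T\asymp\log_2X/\log_3X$.

(iv) Take $k=T^{1-2\epsilon}$ with $0<\epsilon<1/2$. Then
$F(X,T)-M(T)\gg T^{1-\epsilon}\sqrt L$. So the error term $O(T^{1-\epsilon})$
considered in \cite{C} fails with $T\asymp(\log_2X)^{1/(1-2\epsilon)}$.

\medskip
For larger $X$, a plain use of Dirichlet's theorem shows that $F$ can be too small
as well.

\begin{thm}
Assume the Riemann Hypothesis. For every large $T$ there is an $X$ with
$\log_2X\asymp TL\log L$ such that $F(X,T)=o(T\log T)$ as $T\to\infty$.
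\end{thm}

Proof: Let $N=N(T)$ and $q=[L]$. By Dirichlet's theorem there is an integer
$1\le j\le q^N$ such that $u=jq^N$ satisfies $|e^{i\gamma u}-1|\le2\pi/q$ for all
$0<\gamma\le T$. Put $X=Le^u$. Since $w(t)=\int e^{-2|y|}e^{ity}dy$, the matrix
$(w(\gamma-\gamma'))$ is positive semidefinite. The triangle inequality for the
associated seminorm gives
$$F(X,T)^{1/2}\le F(L,T)^{1/2}+\frac{2\pi}qF(1,T)^{1/2}.$$
The last term is $O(\sqrt T)$. Montgomery's theorem \cite{M} states that
$$F(T^\alpha,T)=\frac{TL}{2\pi}\bigl((1+o(1))T^{-2\alpha}L+\alpha+o(1)\bigr)$$
uniformly for $0\le\alpha\le1/2$. Hence $F(L,T)=o(TL)$, and the theorem follows.

\section{Failure of (a) and (b)}
Denote the errors in (a) and (b) by
$$E_a(X,h)=V(X,h)-hX\log\frac Xh-BhX,$$
$$E_b(X,\delta)=J(X,\delta)-\frac12\delta X^2\log\frac1\delta
-\frac{B+1}2\delta X^2.$$

\begin{thm}\label{thmV}
Assume the Riemann Hypothesis. Let $T$ be large and $C_1L\le k\le TL$. There are
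$X$ and $h$ with $k/3\le\log_2X\le2k$ and $T/5\le X/h\le T/2$ such that
$$|E_a(X,h)|\ge c_4\frac{\Phi(T,k)}T\,hX.$$
There are also $X$ and $\delta$ with $k/3\le\log_2X\le2k$ and
$T/5\le1/\delta\le T/2$ such that
$$|E_b(X,\delta)|\ge c_4\frac{\Phi(T,k)}T\,\delta X^2.$$
\end{thm}

The expansions of $V$ and $J$ over pairs of zeros do not have non-negative
coefficients, so we work with an average. Fix a smooth $\omega\ge0$ supported in
$[1,2]$, and a smooth even $K_0\ge0$ supported in $[-\frac14,\frac14]$, each with
integral $1$. Let $K=K_0*K_0$. Then $\hat K(t)=\int K(y)e^{ity}dy$ is even,
non-negative and rapidly decreasing, and $\hat K(t)\ge\cos^2\frac12>\frac12$ for
$|t|\le2$. Define
$$f(v,\kappa)=e^{-v/2}\bigl(\psi(e^{v+\kappa})-\psi(e^{v-\kappa})
-2e^v\sinh\kappa\bigr),$$
$$G(u)=T^3\iint\omega(T\kappa)K(v-u)f(v,\kappa)^2\,dv\,d\kappa,$$
$$P=T^3\int\omega(T\kappa)\,2\kappa
\Bigl(\log\frac1{2\kappa}+B+1\Bigr)d\kappa.$$

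\begin{lemma}\label{expand}
Assume the Riemann Hypothesis. There is a function $Y$ as in Lemma \ref{main} such
that $G(u)=P+Y(u)+O(L^2)$ for all $u\ge T$.
\end{lemma}

Proof: For $1/T\le\kappa\le2/T$ put
$$s(t)=s_\kappa(t)=\int_{-\kappa}^\kappa e^{(1/2+it)y}dy.$$
Estimating trivially, or after an integration by parts, we have
\begin{equation}\label{s}
s(t)\ll\frac1{T+|t|},\qquad s'(t)\ll\frac1{T(T+|t|)}.
\end{equation}
The explicit formula \cite[\S17]{D} says that
$$\psi(x)=x-\sum_\rho\frac{x^\rho}\rho-\log2\pi-\frac12\log(1-x^{-2})$$
when $x>1$ is not a prime power. The symmetric partial sums converge boundedly on
compact sets. So, almost everywhere,
$$f(v,\kappa)=-\sum_\gamma s(\gamma)e^{i\gamma v}+O(e^{-5v/2}).$$
As $f\ll e^{v/2}$, squaring and integrating term by term gives
\begin{equation}\label{G}
G(u)=\sum_{\gamma,\gamma'}b(\gamma,\gamma')e^{i(\gamma-\gamma')u}+O(1),
\end{equation}
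where
$$b(\gamma,\gamma')=T^3\hat K(\gamma-\gamma')
\int\omega(T\kappa)s(\gamma)\overline{s(\gamma')}\,d\kappa.$$
We compare $b$ with
$$p(\gamma,\gamma')=T^3\hat K(\gamma-\gamma')
\int\omega(T\kappa)|s(\gamma)s(\gamma')|\,d\kappa.$$
Write $d=|\gamma-\gamma'|$. For $t$ between $\gamma$ and $\gamma'$ we have
$T+|\gamma|\le(1+d)(T+|t|)$. Also
$\bigl|z_1\overline{z_2}-|z_1z_2|\bigr|\le2|z_1||z_1-z_2|$ for complex $z_1,z_2$.
Hence (\ref{s}) gives
$$p(\gamma,\gamma')\ll\frac{T^2(1+d)\hat K(d)}{(T+|\gamma|)^2},\qquad
|b(\gamma,\gamma')-p(\gamma,\gamma')|\ll
\frac{T(1+d)^2\hat K(d)}{(T+|\gamma|)^2}.$$
We sum over $\gamma'$ by (\ref{local}), and then use
$\sum_\gamma\log(|\gamma|+2)(T+|\gamma|)^{-2}\ll L^2/T$. This yields
\begin{equation}\label{bp}
\sum_{\gamma,\gamma'}p(\gamma,\gamma')\ll TL^2,\qquad
\sum_{\gamma,\gamma'}|b(\gamma,\gamma')-p(\gamma,\gamma')|\ll L^2.
\end{equation}
If $0<\gamma\le T/2$, then $\kappa\gamma\le1$, and so
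$|s(\gamma)|\ge\operatorname{Re}s(\gamma)\ge2\kappa\cos1\ge1/T$. Thus $p$
satisfies (\ref{hyp}).

It remains to evaluate the diagonal. We have
$$|s(t)|^2=\frac{4(\sinh^2(\kappa/2)+\sin^2\kappa t)}{\frac14+t^2}
=\frac{4\sin^2\kappa t}{t^2}+O\Bigl(\frac{\kappa^2}{1+t^2}\Bigr).$$
By partial summation with (\ref{N}) and (\ref{s}),
\begin{align*}
\sum_\gamma|s(\gamma)|^2
&=\frac4\pi\int_0^\infty\frac{\sin^2\kappa t}{t^2}\log\frac t{2\pi}\,dt
+O\Bigl(\frac L{T^2}\Bigr)\\
&=2\kappa\Bigl(\log\frac1{2\kappa}+B+1\Bigr)+O\Bigl(\frac L{T^2}\Bigr).
\end{align*}
In the last step we used, as in \cite{C}, the integrals
$$\int_0^\infty\frac{\sin^2v}{v^2}\,dv=\frac\pi2,\qquad
\int_0^\infty\frac{\sin^2v}{v^2}\log v\,dv=\frac\pi2(1-C_0-\log2).$$
Therefore $\sum_\gamma p(\gamma,\gamma)=P+O(L)$. With (\ref{G}) and (\ref{bp}),
this proves the lemma.

\medskip
Proof of Theorem \ref{thmV}: Recall that $\Phi(T,k)\gg L\sqrt T$ and
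$e^{k/2}\ge T$. By Lemmas \ref{main} and \ref{expand}, there is a
$u\in[e^{k/2},e^k]$ with
\begin{equation}\label{bigG}
G(u)-P\gg\Phi(T,k).
\end{equation}
In $G(u)$ we substitute $x=e^{v-\kappa}$ and $\delta=e^{2\kappa}-1$, and then
$h=\delta x$. This gives
\begin{align}
G(u)&=\iint W(x,\delta)\bigl(\psi(x+\delta x)-\psi(x)-\delta x\bigr)^2
dx\,d\delta\label{Gb}\\
&=\iint\frac1xW\Bigl(x,\frac hx\Bigr)\bigl(\psi(x+h)-\psi(x)-h\bigr)^2
dx\,dh,\label{Ga}
\end{align}
where
$$W(x,\delta)=\frac{T^3e^{-3\kappa}}{2x^2}\,\omega(T\kappa)K(\log x+\kappa-u),
\qquad\kappa=\tfrac12\log(1+\delta).$$
The function $W$ is smooth and is supported in the region
\begin{equation}\label{region}
|\log x-u|\le1,\qquad 2/T\le\delta\le5/T.
\end{equation}
There $k/3\le\log_2x\le2k$, and
\begin{equation}\label{dW}
\frac\partial{\partial x}W(x,\delta)\ll\frac{T^3}{x^3},\qquad
\frac\partial{\partial x}\Bigl(\frac1xW\Bigl(x,\frac hx\Bigr)\Bigr)
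\ll\frac{T^3}{x^4}.
\end{equation}
Almost everywhere, the squares in (\ref{Gb}) and (\ref{Ga}) are equal to
$$\delta x\Bigl(\log\frac1\delta+B+1\Bigr)
+\frac{\partial E_b}{\partial x}(x,\delta)
\quad\mbox{and}\quad
h\Bigl(\log\frac xh+B+1\Bigr)+\frac{\partial E_a}{\partial x}(x,h)$$
respectively. In both cases the first term contributes
$$T^3\int\omega(T\kappa)\,2\sinh\kappa\,
\Bigl(\log\frac1{e^{2\kappa}-1}+B+1\Bigr)d\kappa=P+O(1).$$
We integrate the second term by parts in $x$ and use (\ref{dW}). With maxima taken
over the region (\ref{region}), and $h=\delta x$, we find that
$$G(u)-P\ll1+T\max\frac{|E_b(x,\delta)|}{\delta x^2},\qquad
G(u)-P\ll1+T\max\frac{|E_a(x,h)|}{hx}.$$
Comparing these with (\ref{bigG}) proves the theorem.

\medskip
Statements 1, 2 and 3 of the introduction now follow from the choices of $k$ in
(i), (ii) and (iii). We spell this out for $V$, since $J$ is the same. Choice (i)
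gives
$$|E_a|\gg\frac1A\,hX\log\frac Xh\quad\mbox{with}\quad\frac Xh\ge A\log_2X.$$
Choice (ii) gives
$$|E_a|\gg\frac{hX}{\sqrt A}\quad\mbox{with}\quad
\frac Xh\ge A\,\frac{\log_2X\,(\log_3X)^2}{\log_4X}.$$
In both cases $X/h\le\log X$. Choice (iii) gives $|E_a|\gg hX\log^2(X/h)$, and
hence $V\gg hX\log^2(X/h)$ because $V\ge0$.

For the failure of (a), the Riemann Hypothesis can be dropped.

\begin{thm}
Let $A\ge1$ be fixed. Unconditionally, as $X\to\infty$, the formula
$V(X,h)\sim hX\log(X/h)$ does not hold uniformly for
$$A\log_2X\le X/h\le\log X,$$
and {\rm(a)} does not hold uniformly for
$$A\,\frac{\log_2X\,(\log_3X)^2}{\log_4X}\le X/h\le\log X.$$
\end{thm}

Proof: By the above, it is enough to show that either formula would imply the
Riemann Hypothesis. Either one gives $V(X,h)\ll X^2$ for $h=X/\log X$. Let
$I(X)=\int_1^X|\psi(x)-x|\,dx$. We step down from $x$ to the interval $[1,1+h)$ in
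steps of length $h$, and use Cauchy's inequality. For large $X$ this gives
\begin{align*}
I(X)&\le\Bigl(\frac Xh+1\Bigr)\Bigl(I(1+h)+\sqrt{XV(X,h)}\Bigr)\\
&\le2(\log X)\,I\Bigl(\frac{2X}{\log X}\Bigr)+O(X^{3/2}\log X).
\end{align*}
Since $2(\log X)(2/\log X)^{3/2}\to0$, induction over dyadic ranges shows that
$I(X)\ll X^{3/2}\log X$. Hence
$$-\frac{\zeta'}\zeta(s)-\frac s{s-1}
=s\int_1^\infty\bigl(\psi(x)-x\bigr)x^{-s-1}dx$$
is holomorphic for $\operatorname{Re}s>1/2$, as required.

\section{Sharpness}
We finish with a bound in the opposite direction.

\begin{thm}\label{thmLI}
Suppose that the positive ordinates, listed with multiplicity, are linearly
independent over $\mathbb Q$. For large $T$ and any $y>0$, the set of $X$ with
$|F(X,T)-N(T)|\ge y$ has upper logarithmic density at most
$$4\exp\Bigl(-c_5\min\Bigl(\frac{y^2}{TL^2},\frac yL\Bigr)\Bigr).$$
\end{thm}

Proof: Let $\theta_\gamma$, for $0<\gamma\le T$, be independent and uniform on
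$[0,2\pi]$. By the Kronecker--Weyl theorem, the upper density is at most the
probability that
$$\Bigl|\sum_{\gamma\ne\gamma'}w(\gamma-\gamma')
(\cos\theta_\gamma\cos\theta_{\gamma'}+\sin\theta_\gamma\sin\theta_{\gamma'})
\Bigr|\ge y.$$
We use the Hanson--Wright inequality \cite{RV}. If $\xi$ is a vector of
independent real random variables with mean zero and absolute value at most $1$,
and $H$ is a real matrix with zero diagonal, then
$$\mathbb P(|\xi^tH\xi|>v)\le2\exp\Bigl(-c_6\min\Bigl(
\frac{v^2}{\|H\|_{HS}^2},\frac v{\|H\|}\Bigr)\Bigr).$$
Let $H$ have entries $w(\gamma-\gamma')$ off the diagonal. By (\ref{local}) its
row sums are $O(L)$, so $\|H\|\ll L$ and $\|H\|_{HS}^2\ll TL^2$. We apply the
inequality with $v=y/3$ to the cosines and to the sines, and the theorem follows.

\medskip
Under the hypothesis of Theorem \ref{thmLI}, we may compare it with Theorem
\ref{thmF}. For $1\le a\le c_3L$, the lower and upper logarithmic densities of the
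$X$ with $F(X,T)\ge M(T)+aT\log T$ lie between
$$\exp(-c_7aT)\quad\mbox{and}\quad\exp(-c_8aT).$$
For the $X$ with $F(X,T)\ge M(T)+T$, they lie between
$$\exp\Bigl(-c_9\frac{T\log L}{L^2}\Bigr)\quad\mbox{and}\quad
\exp\Bigl(-c_{10}\frac T{L^2}\Bigr).$$
An event of logarithmic density $\mu$ may be expected to appear first when
$\log X$ is about $1/\mu$. This suggests that the range in statement 1 has the
right order, and that the range in statement 2 is within a factor $\log_4X$ of the
truth. This last step is only heuristic, and we do not claim it as a theorem.

\end{document}
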